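\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sG}{\mathsf G}
\newcommand{\sD}{\mathsf D}
\newcommand{\sm}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ns}[2]{\|#1\|^{\sharp}_{\theta;#2}}
\DeclareMathOperator{\dv}{div}
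\DeclareMathOperator{\osc}{osc}

\title{Maximum Principle and H\"older Continuity for\\ Quasilinear Stochastic PDEs with Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum principle for quasilinear stochastic PDEs with obstacle is shown to hold under stochastic parabolicity alone, for all moments and on any bounded open set. For H\"older data we then replace the uniform norm by a H\"older norm, with no regularity assumption on the coefficients of the operator or of the gradient noise. The $p$-th moment is estimated with a H\"older exponent of order $(\log p)/p$, and this order is optimal. H\"older continuity is new even for linear equations without obstacle.
\end{abstract}

\section{Introduction}
This article is concerned with the size and the regularity of the solutions of the stochastic obstacle problem
\begin{equation}\label{SPDEO}
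\left\{\begin{aligned}
&du_t=\dv\big(a\nabla u_t+g(t,x,u_t,\nabla u_t)\big)dt+f(t,x,u_t,\nabla u_t)dt\\
&\qquad\quad+\sum_{j\ge1}h_j(t,x,u_t,\nabla u_t)\,dB^j_t+\nu(dt,dx),\\
&u_t\ge S_t,\qquad u_0=\xi,
\end{aligned}\right.
\end{equation}
on a bounded open set $\cO\subset\R^d$. The matrix $a$ is measurable with ellipticity constant $\lambda$, and the measure $\nu$ acts only where $u$ touches the obstacle $S$. Let $\alpha$ and $\beta$ be the Lipschitz constants of $g$ and $h$ in the gradient variable.

Denis, Matoussi and Zhang \cite{DMZ1} solved \eqref{SPDEO} under the parabolicity condition $2\alpha+\beta^2<2\lambda$. In \cite{DMZ2}, building on \cite{DMS}, they estimated $E\|(u-M)^+\|_\infty^p$ for local solutions lying below an It\^o process $M$ on $\partial\cO$. Their maximum principle requires $p\ge2$, a Lipschitz boundary, and the stronger condition $\alpha+\beta^2/2+72\beta^2<\lambda$. For linear equations without obstacle, Dareiotis and Gerencs\'er \cite{DG1} removed the term $72\beta^2$ and reached all $p>0$. Qiu \cite{Qiu} and, with an obstacle, Yang and Zhang \cite{YZ} obtained uniform bounds for degenerate operators by De Giorgi's method.

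In the deterministic theory, boundedness is followed by H\"older continuity. This second step is known when $h$ does not depend on $\nabla u$, see \cite{HWW}. For a measurable gradient noise, Dareiotis and Gerencs\'er \cite{DG2} proved almost sure continuity at each \emph{fixed} point. Agresti, Sauerbrey and Veraar \cite{ASV} proved H\"older continuity for a linear gradient noise with $C^{3+\delta}$ coefficients, with a random exponent and without moments. They list three open problems: rough noise coefficients, a deterministic exponent, and moment bounds.

We remove the restrictions of \cite{DMZ2} and answer these three questions, for the quasilinear problem with obstacle. The following is a summary of Theorems \ref{thm:max} and \ref{thm:holder} and Proposition \ref{prop:sharp}.

\begin{theorem}
Let $f,g,h$ be Lipschitz in $(u,\nabla u)$ with $2\alpha+\beta^2<2\lambda$. Let $(u,\nu)$ be a local solution of \eqref{SPDEO}, $M$ an It\^o process, and $p>0$.
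\begin{enumerate}
\item If $u\le M$ on $\partial\cO$, then $E\|(u-M)^+\|_\infty^p$ is bounded by a constant times the $p$-th moment of the data. No condition is imposed on $\partial\cO$.
\item Suppose that $u=M$ on $\partial\cO$, that $\R^d\setminus\cO$ has uniformly positive density at the boundary, and that $\xi-M_0$ and $S-M$ are H\"older continuous and compatible with the boundary condition. Then the same kind of bound holds for the $p$-th moment of the space-time H\"older norm of $u-M$, with exponent
\[\gamma_p=c\,\frac{\log(2+p)}{2+p},\]
where $c>0$ is deterministic and independent of $p$. If $S-M$ is H\"older continuous, an interior estimate with such an exponent holds for every local solution.
\item The order $(\log p)/p$ cannot be improved, even in the interior, for $d=1$ and arbitrarily small $\beta>0$.
\end{enumerate}
\end{theorem}

The first assertion extends \cite{DG1} by a variant of the stochastic Moser iteration of \cite{DMS,DG1}. The main contribution is the second one. The usual iteration of the oscillation over nested cylinders is ill suited to it, because that oscillation depends on the noise which also drives all the smaller scales. We iterate instead, up to a cut-off, the quantity
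\[\inf_{c\in\R}\ r^{-d}\int|u_t(y)-c|^p\,e^{-2L|y-x|/r}dy,\qquad L^2\asymp\log p,\]
which is known at time $t$. Passing from $(t,r)$ to $(t+r^2,r/2)$ divides its expectation by a power of $p$. For large $p$ this gain exceeds the number of cylinders of the next scale.

Several tools are borrowed. The Gaussian average of a logarithm comes from Nash \cite{Nash}, and the use of a time-dependent exponent with a logarithmic Sobolev inequality from Gross \cite{Gross}. A logarithmic test function was combined with the exponential martingale inequality in \cite{DG2}. The example behind the third assertion is the odd reflection of Krylov's example of boundary irregularity \cite{Krylov}, and its moments lead to a Brownian pursuit problem of the type studied in \cite{Kesten,LS}. For boundary regularity with regular coefficients, see \cite{Ger}.

Section 2 fixes the setting. The uniform norm is estimated in Section 3 and the H\"older norm in Section 4. Section 5 deals with optimality, and the Appendix contains the proofs of the technical statements.

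\section{Preliminaries}
\subsection{Norms}
Fix $T>0$ and $\theta\in]0,1[$. We write $\|\cdot\|$ for the $L^2$-norm in space and $\|\cdot\|_{p,q;t}$ for the norm of $L^q([0,t];L^p)$. Functions on $\cO$ are extended by zero. An \emph{interior cylinder} is a set $[t_0,T]\times\cO'$ with $t_0>0$ and $\cO'$ open and relatively compact in $\cO$. For $\phi\in L^\infty([0,t];L^2(\R^d))\cap L^2([0,t];H^1(\R^d))$ put
\[\cE_t(\phi)=\|\phi\|_{2,\infty;t}^2+\|\nabla\phi\|_{2,2;t}^2 .\]
With $d_*=1+2/d$, the Gagliardo--Nirenberg inequality gives $H^1(\R^d)\subset L^{2d_*}(\R^d)$ and
\begin{equation}\label{sob}
\int_0^t\!\!\int|\phi|^{2d_*}\le C\,\cE_t(\phi)^{d_*}.
\end{equation}
We denote by $\ns Vt$ the least $A\in[0,\infty]$ such that, for all such $\phi$ and all $r\in]0,1]$,
\begin{equation}\label{sharp}
\int_0^t\!\!\int|V|\phi^2\le A\,r^{2\theta}\big(\cE_t(\phi)+r^{-2}\|\phi\|^2_{2,2;t}\big).
\end{equation}
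This norm is monotone in $|V|$ and left-continuous in $t$. It is lower semicontinuous for a.e.\ convergence, hence measurable in $V$. Clearly $\ns1t\le1$ and $\int_0^t\int_\cO|V|\le C\ns Vt$.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item[(i)] If $p,q\in[1,\infty]$ and $\frac d{2p}+\frac1q\le1-\theta$, then $\ns Vt\le C(d,\theta)\|V\|_{p,q;t}$.
\item[(ii)] Let $V$ be predictable, $\tau$ a stopping time, $A>0$ a constant with $\ns V\tau\le A$, and $r\in]0,1]$. There is a predictable process $\rho\ge0$ with $\int_0^\tau\rho_t\,dt\le1+\tau/r^2$ and
\[\int|V_t|\phi^2\le Ar^{2\theta}\big(\|\nabla\phi\|^2+\rho_t\|\phi\|^2\big),\qquad\phi\in H^1(\R^d).\]
\item[(iii)] If $\hat V_t(y)=r^2V_{s+r^2t}(x+ry)$ with $r\le1$, then $\ns{\hat V}t\le r^{2\theta}\ns V{s+r^2t}$.
\end{enumerate}
\end{lemma}
By (i) and the triangle inequality, $\ns Vt\le C\|V\|^*_{\theta;t}$, where $\|\cdot\|^*_{\theta;t}$ is the norm used in \cite{DMZ2}.

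A \emph{size process} is an adapted, non-decreasing, left-continuous process $\cD$ with $\cD_0=0$. When we define one by a formula, the formula is meant for $t>0$. The \emph{time at which $\cD$ passes $k$} is the stopping time $\tau=T\wedge\inf\{t:\cD_t>k\}$. It satisfies $\cD_\tau\le k\wedge\cD_T$, and $\tau=T$ on $\{\cD_T\le k\}$. The notation $dX\le dY$ means that $Y-X$ is non-decreasing.

\subsection{Local solutions and hypotheses}
The $B^j$ are independent Brownian motions for a filtration $(\cF_t)$ with the usual conditions. The matrix $a(x)$ is symmetric, bounded and measurable, with $a\ge\lambda I$, $\lambda>0$. The coefficients $f,g,h$ are predictable, with values in $\R$, $\R^d$ and $\ell^2$.

The framework is that of \cite{DMZ2}. The space $\mathcal H_{loc}$ consists of the predictable processes $u$ such that $E\,\cE_T(\chi u)<\infty$ for all $\chi\in C_c^\infty(\cO)$. A field is \emph{locally square integrable} if it lies in $L^2(\Omega\times[0,T]\times\cO')$ for all $\cO'\Subset\cO$. By an \emph{It\^o field} we mean an element $M$ of $\mathcal H_{loc}$ which satisfies weakly
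\begin{equation}\label{itofield}
dM=\big(\dv(a\nabla M+g^M)+f^M\big)dt+\sum_jh^M_j\,dB^j
\end{equation}
with predictable, locally square integrable $f^M,g^M,h^M$. Quasi-continuity refers to Pierre's parabolic capacity \cite{Pierre1,Pierre2}. A positive measure is \emph{regular} if it equals $\partial_tw-\dv(a\nabla w)$ for a parabolic potential $w\in L^\infty([0,T];L^2)\cap L^2([0,T];H^1_0)$.

\medskip\noindent\textbf{Assumption (OL).} $S$ is adapted and a.s.\ quasi-continuous, $S_0\le\xi$, and $S\le S'$ for some It\^o field $S'$.

\begin{definition}
A \emph{local solution} is a pair $(u,\nu)$ which satisfies \eqref{SPDEO} weakly in $\cO$ and has the following properties:
\begin{enumerate}
\item $u\in\mathcal H_{loc}$, and $f,g,h$ evaluated at $(u,\nabla u)$ are locally square integrable;
\item $\chi\nu$ is a random regular measure for every non-negative $\chi\in C_c^\infty(\cO)$;
\item $u$ has a quasi-continuous version $\tilde u$, and $\int(\tilde u-S)\,d\nu=0$ a.s.
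\end{enumerate}
\end{definition}

Assumption (OL) is always in force. It serves only to make the It\^o formula of \cite{DMZ1} available, and $S'$ enters no estimate. We also allow the equation without obstacle: then $\nu=0$, and all terms containing $S$ are omitted.

From now on $(u,\nu)$ is a local solution, and $M$ is either an It\^o field or a real It\^o process. In the second case \eqref{itofield} holds with $g^M=0$ and $f^M,h^M$ independent of $x$. We set
\[v=u-M,\qquad\bar S=S-M,\qquad\bar\xi=\xi-M_0 .\]
Then $dv=(\dv F+\bar f)dt+\sum_j\bar h_jdB^j+\nu$, where
\[F=a\nabla v+g(u,\nabla u)-g^M,\qquad\bar f=f(u,\nabla u)-f^M,\qquad\bar h=h(u,\nabla u)-h^M .\]

\noindent\textbf{Assumption (HS).} There are constants $\kappa\in]0,1]$, $K\ge1$ and non-negative predictable fields $G,G_+,G_-$ such that, with $\sG=Kv^2+G$ and $\sG_\pm=K|v|+G_\pm$,
\begin{equation}\label{HS}
2F\cdot\nabla v-|\bar h|^2\ge\kappa|\nabla v|^2-\sG,\qquad|F|^2+|\bar h|^2\le K|\nabla v|^2+\sG,\qquad\pm\bar f\le K|\nabla v|+\sG_\pm .
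\end{equation}

\begin{example}
Suppose that $f,g,h$ are Lipschitz in $(u,\nabla u)$ and $2\alpha+\beta^2<2\lambda$; this is Assumption (H) of \cite{DMZ2}. Put $\bar f^0=f(M,\nabla M)-f^M$, and define $\bar g^0,\bar h^0$ likewise. By Young's inequality, (HS) holds with
\[G=C\big(|\bar g^0|^2+|\bar h^0|^2\big),\qquad G_\pm=(\bar f^0)^\pm .\]
\end{example}

We say that $u\le M$ on $\partial\cO$ if $v^+\le y$ for some $y\in L^2(\Omega\times[0,T];H_0^1(\cO))$. This is weaker than the condition in \cite{DMZ2}. We say that $u=M$ on $\partial\cO$ if $v$ itself belongs to this space.

\subsection{It\^o's formula and the energy inequality}
\begin{proposition}\label{prop:ito}
The process $v$ is continuous in $L^2_{loc}(\cO)$, and $\nu$ charges no set $\{t\}\times\cO$. Let $\varphi\in C^2(\R)$ have bounded first and second derivatives, and let $\psi\in H^1\cap L^\infty$ have compact support in $\cO$. Then
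\begin{equation}\label{ito}
\begin{split}
d\int\varphi(v)\psi={}&\Big[-\int\varphi''(v)\big(F\cdot\nabla v-\tfrac12|\bar h|^2\big)\psi+\int\varphi'(v)\big(\bar f\psi-F\cdot\nabla\psi\big)\Big]dt\\
&+\sum_j\Big(\int\varphi'(v)\bar h_j\psi\Big)dB^j+\int\varphi'(\tilde v)\psi\,\nu(dt,dx).
\end{split}
\end{equation}
On $[s,T]$ one may replace $\varphi$ by $\varphi(\cdot-c)$, for any $\cF_s$-measurable $c$.
\end{proposition}

An inequality between quasi-continuous functions which holds a.e.\ on an open set holds there quasi-everywhere, and regular measures do not charge polar sets \cite{Pierre1,Pierre2}. Hence $\tilde v=\bar S$ $\nu$-a.e., and for $U\subset\cO$ open,
\begin{equation}\label{carry}
\bar S\le k\ \text{ a.e.\ on }]s,t[\times U\quad\Longrightarrow\quad\tilde v\le k\quad\nu\text{-a.e.\ on }[s,t]\times U.
\end{equation}

\begin{lemma}\label{lem:energy}
Suppose that $\varphi,\varphi''\ge0$ and $\varphi'^2\le2\varphi\varphi''$, and that \eqref{ito} holds for $\psi=\eta^2$ with ``$\le$'' and without its last term. Put
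\begin{gather*}
\phi=\eta\sqrt{\varphi(v)},\qquad D=\int\varphi''(v)|\nabla v|^2\eta^2,\\
R=\int\varphi(v)(\eta^2+|\nabla\eta|^2)+\int\big(\sG\varphi''(v)+\sG_+\varphi'(v)^++\sG_-\varphi'(v)^-\big)\eta^2 .
\end{gather*}
Then, for some $C=C(\kappa,K)$ and a continuous local martingale $\sm$,
\[d\|\phi\|^2+\tfrac\kappa4D\,dt\le CR\,dt+d\sm,\qquad d\langle\sm\rangle\le2\|\phi\|^2(KD+R)\,dt .\]
Moreover $\|\nabla\phi\|^2\le D+2\int\varphi(v)|\nabla\eta|^2$.
\end{lemma}
\begin{proof}
Insert \eqref{HS} in \eqref{ito} and use, for small $\eps$,
\[2|\varphi'\eta F\cdot\nabla\eta|\le\eps\varphi''|F|^2\eta^2+2\eps^{-1}\varphi|\nabla\eta|^2,\qquad|\varphi'||\nabla v|\le\eps\varphi''|\nabla v|^2+\eps^{-1}\varphi .\]
The bound on the bracket is the Cauchy--Schwarz inequality. The last assertion follows from $((\sqrt\varphi)')^2\le\varphi''/2$.
\end{proof}
Note that $\varphi'^2\le2\varphi\varphi''$ holds on $[y_0,\infty[$ whenever $\varphi(y_0)=\varphi'(y_0)=0$ and $\varphi''\ge0$ is non-decreasing there. Indeed $\varphi'(y)^2=2\int_{y_0}^y\varphi'\varphi''$.

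The next lemma replaces all regularity assumptions on $\partial\cO$.
\begin{lemma}\label{lem:cut}
Let $y\in L^2(\Omega\times[0,T];H^1_0(\cO))$. There are deterministic $\chi_j\in H^1$, with compact support in $\cO$, such that $0\le\chi_j\le1$, $\chi_j\to1$ a.e.\ in $\cO$, and $E\int_0^T\int y^2|\nabla\chi_j|^2\to0$.
\end{lemma}

\section{$L^p$-estimate for the uniform norm}
Our version of the maximum principle is the following.

\begin{theorem}\label{thm:max}
Assume \textup{(HS)}.
\begin{enumerate}
\item[(i)] If $u\le M$ on $\partial\cO$, then for every $p>0$
\[E\|(u-M)^+\|^p_{\infty,\infty;T}\le k\,E\Big(\|\bar\xi^+\|_\infty+\|\bar S^+\|_{\infty,\infty;T}+\ns{G_+}T+(\ns GT)^{1/2}\Big)^p,\]
where $k$ depends only on $p,d,\kappa,K,\theta,T,\cO$.
\item[(ii)] With no boundary condition, if the last three norms are a.s.\ finite, then $v^+$ is a.s.\ essentially bounded on every interior cylinder.
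\end{enumerate}
The same statements hold for $-v$, with $\bar\xi^-$ and $G_-$, and without the obstacle term.
\end{theorem}

\begin{remark}
Suppose that $S'=M$ on $\partial\cO$. Apply (i) to $u$ with $S'$ in place of $M$, so that the obstacle term vanishes. Apply it also to $S'-M$, and add. This gives an estimate of the form stated in \cite{DMZ2}, now for $2\alpha+\beta^2<2\lambda$, all $p>0$ and any $\cO$.
\end{remark}

\subsection{The case of bounded data}
\begin{lemma}\label{lem:moser}
Let $\tau\le T$ be a stopping time such that $\|\bar S^+\|_{\infty,\infty;\tau}$, $\ns{G_+}\tau$ and $\ns G\tau$ are at most $1$. Put $w=(v-1)^+\one_{[0,\tau]}$ and $\Gamma=\{\|w\|_{\infty,\infty;T}>0\}$.
\begin{enumerate}
\item[(a)] If $u\le M$ on $\partial\cO$, and $\bar\xi\le1$ on $\{\tau>0\}$, then for all $m>0$ and $z\ge2$,
\[P(\|w\|_{\infty,\infty;T}>z^2)\le C_m\,z^{-m}P(\Gamma).\]
\item[(b)] In any case, $w$ is a.s.\ essentially bounded on every interior cylinder $Q$.
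\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: energy.} For $q>2$ and $k\ge1$, let $\varphi$ vanish on $]-\infty,1]$ and satisfy $\varphi''(y)=q(q-1)((y-1)\wedge k)^{q-2}$ for $y\ge1$. Then $\varphi\uparrow((y-1)^+)^q$ as $k\to\infty$. For $y\ge1$ we have $\varphi'\le(y-1)\varphi''$ and $(y-1)^2\varphi''\le q^2\varphi$. Distinguishing $y\le2$ and $y\ge2$, we get
\[y^2\varphi''+y\varphi'\le6q^2(\varphi+\one_{\{y>1\}}).\]

In case (a), let $Q_n=[0,T]\times\cO$ for all $n$, and let $\eta=\chi_j$ be given by Lemma \ref{lem:cut} for the majorant of $v^+$. In case (b), take decreasing interior cylinders $Q_n\supset Q$ and cut-offs $\eta=\eta_n(t,x)\in[0,1]$ of product form, equal to $1$ on $Q_{n+1}$ and to $0$ outside $Q_n$, with $|\nabla\eta|^2+|\partial_t\eta|\le C4^n$.

By \eqref{carry}, the measure term in \eqref{ito} vanishes up to time $\tau$. The unboundedness of $\varphi'$ is handled by truncation, since $\varphi'(v)\nabla\eta$ is square integrable. Put $V=(K+G+G_+)\one_\cO$ and $\phi=\one_{\{\tau>0\}}\eta\sqrt{\varphi(v)}$. Then $\ns V\tau\le K+2$ and $\phi_0=0$, and Lemma \ref{lem:energy} gives, on $[0,\tau]$,
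\begin{equation}\label{en1}
d\|\phi\|^2+\tfrac\kappa4\|\nabla\phi\|^2dt\le dA+d\sm,\qquad dA=Cq^2\int V(\phi^2+\one_{\{w>0\}})\,dx\,dt+C\,dA^\eta .
\end{equation}
Here $A^\eta_t=\int_0^t\int\varphi(v)(|\nabla\eta|^2+|\partial_t\eta|)$. In case (a), $EA^\eta_\tau\to0$ as $j\to\infty$.

The non-negative process $A+\sm$ is dominated by $A$. By the domination inequality \cite[Proposition IV.4.7]{RY}, $E\cE_\sigma(\phi)^{1/2}\le CEA_\sigma^{1/2}$ for all stopping times $\sigma\le\tau$. By \eqref{sharp}, with $r^{2\theta}$ a small multiple of $q^{-2}$,
\[A_\sigma\le\eps\,\cE_\sigma(\phi)+C_\eps q^{2/\theta}\big(\one_\Gamma+\|\phi\|^2_{2,2;\sigma}\big)+CA^\eta_\sigma .\]
We absorb the first term, after stopping so that $\cE_\sigma(\phi)$ is bounded. Then we use \eqref{sob}, let $j\to\infty$ in case (a), and let $k\to\infty$. Given $q_0>2$, set $q_n=q_0d_*^n$ and $I_n(t)=\int_0^t\int w^{q_n}\one_{Q_n}$. In both cases we obtain
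\begin{equation}\label{rec}
E\,I_{n+1}(\sigma)^{1/(2d_*)}\le C_0^{n+1}E\big(\one_\Gamma+I_n(\sigma)\big)^{1/2},
\end{equation}
with $C_0$ independent of $n$ and $\sigma$.

\emph{Step 2: iteration.} Let $z_n=z^{2-d_*^{-n/2}}$. Let $\sigma$ be the minimum of $\tau$ and the time at which $I_n$ passes $z_n^{q_n}$. Since $I_n=0$ outside $\Gamma$, \eqref{rec} and Markov's inequality give
\[P\big(I_n(T)\le z_n^{q_n},\ I_{n+1}(T)>z_{n+1}^{q_{n+1}}\big)\le2C_0^{n+1}z^{-c\,q_0d_*^{n/2}}P(\Gamma),\qquad c=\tfrac12(1-d_*^{-1/2}).\]
If $I_n(T)\le z_n^{q_n}$ for all $n$, then $w\le z^2$ a.e.\ on $\bigcap Q_n$. Summing over $n$, we find
\begin{equation}\label{tail}
P\big(\|w\|_{L^\infty(\bigcap Q_n)}>z^2\big)\le P\big(I_0(T)>z^{q_0}\big)+C(q_0)z^{-cq_0}P(\Gamma).
\end{equation}

\emph{Step 3: the first term.} In case (b) take $q_0=2d_*$. Then $I_0(T)<\infty$ a.s.\ by \eqref{sob}, and we let $z\to\infty$.

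In case (a) take $q=q_0$ arbitrary. Lemma \ref{lem:norm}(ii) gives $Cq^2\int V\phi^2\le\frac\kappa4\|\nabla\phi\|^2+\rho_t\|\phi\|^2$ with $\int_0^\tau\rho\le C(q)$. Multiply \eqref{en1} by $\exp(-\int_0^t\rho)$ and take expectations after localization. This yields
\[E\|\phi_{t\wedge\tau}\|^2\le C(q)\big(P(\Gamma)+EA^\eta_\tau\big).\]
Letting $j\to\infty$ and then $k\to\infty$, we get $EI_0(T)\le C(q_0)P(\Gamma)$. Now (a) follows from \eqref{tail} with $q_0$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max} in the general case}
We use Burkholder's good-$\lambda$ method \cite{Burk}. Let $\cD_t$ be the sum of the four norms in (i), with $T$ replaced by $t$, and let $X=\|v^+\|_{\infty,\infty;T}$. For $l>0$, apply Lemma \ref{lem:moser}(a) to $v/l$ and to the time at which $\cD$ passes $l$. We obtain
\[P(X>2z^2l)\le P(\cD_T>l)+C_mz^{-m}P(X>l).\]
Integration against $p\,l^{p-1}dl$ over $]0,n[$ gives
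\[(2z^2)^{-p}E(X\wedge n)^p\le E\cD_T^p+C_mz^{-m}E(X\wedge n)^p .\]
Choose $m=2p+1$ and $z$ large, and let $n\to\infty$. This proves (i).

For (ii), omit $\bar\xi$ from $\cD$, apply Lemma \ref{lem:moser}(b) to $v/l$, and let $l\to\infty$. Finally, $-v$ satisfies \eqref{HS} with $G_+$ and $G_-$ exchanged. Its measure term is $-\int\varphi'(-\tilde v)\eta^2\,d\nu\le0$ whatever the obstacle, so the same proof applies.\qed

\section{$L^p$-estimate for the H\"older norm}
For $Q\subset\R\times\R^d$ put
\[[w]_{\gamma;Q}=\sup_{(t,x)\ne(s,y)\in Q}\frac{|w(t,x)-w(s,y)|}{(|t-s|^{1/2}+|x-y|)^\gamma}.\]
The seminorm is that of the continuous version of $w$, and it is infinite if there is none. Fix $\varsigma\in]0,1]$ and set
\[\cC_t=[\bar S]_{\varsigma;[0,t[\times\cO}+\ns{G_++G_-}t+(\ns Gt)^{1/2}.\]
Estimates up to the boundary need one more hypothesis.

\medskip\noindent\textbf{Assumption (HB).} There is $\vartheta>0$ such that $|B(x,r)\setminus\cO|\ge\vartheta|B(x,r)|$ for all $x\in\partial\cO$ and $r\le1$. Moreover $u=M$ on $\partial\cO$, and $\bar\xi,\bar S$ are continuous up to $\partial\cO$, where $\bar\xi=0$ and $\bar S\le0$.

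\begin{theorem}\label{thm:holder}
Assume \textup{(HS)}. There is $c>0$, depending only on $d,\kappa,K,\theta,\varsigma$, and on $\vartheta$ in \textup{(ii)}, such that the following holds for all $p>0$ with $\gamma_p=c\log(2+p)/(2+p)$.
\begin{enumerate}
\item[(i)] For every interior cylinder $Q$,
\[E[u-M]^p_{\gamma_p;Q}\le k\,E\big(\|u-M\|_{\infty,\infty;T}+\cC_T\big)^p.\]
If merely $\cC_T<\infty$ a.s., then $[u-M]_{\gamma_p;Q}<\infty$ a.s.
\item[(ii)] Under \textup{(HB)},
\[E\big(\|u-M\|_{\infty,\infty;T}+[u-M]_{\gamma_p;[0,T]\times\cO}\big)^p\le k\,E\big([\bar\xi]_{\varsigma;\cO}+\cC_T\big)^p.\]
\end{enumerate}
The constant $k$ depends on the same parameters as $c$, and on $p,T,\cO,Q$.
\end{theorem}

\begin{corollary}
Let $\mathsf a(t,\omega,x)$ and $(\sigma_j(t,\omega,x))_j\in\ell^2(\R^d)$ be predictable and bounded, with $2\mathsf az\cdot z-\sum_j(\sigma_j\cdot z)^2\ge\kappa|z|^2$ for all $z\in\R^d$. Then every local solution of
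\[du=\dv(\mathsf a\nabla u)\,dt+\sum_j\sigma_j\cdot\nabla u\,dB^j\]
is a.s.\ locally H\"older continuous on $]0,T]\times\cO$. The exponent depends only on $d$, $\kappa$ and the bound on the coefficients.
\end{corollary}
Indeed, (HS) holds with $a=I$, $g=(\mathsf a-I)\nabla u$, $M=0$ and $G=G_\pm=0$.

The proof of the theorem has three parts. The first two treat one step of the iteration in rescaled variables, first for small data and then for arbitrary data. The third carries out the iteration.

\subsection{One step of the iteration: the case of small data}
Let $p\ge p_0$, with $p_0$ large, and let
\[L^2=c_1\log p,\]
where $c_1\in]0,\frac12]$ is chosen in Lemma \ref{lem:contr}. The constants $C,C_1,b,a_0$ below depend only on $d,\kappa,K,\vartheta$, and not on $p$ or $c_1$. We choose $c_1$ first and $p_0$ next. For each $p$ we then choose $\mu=\mu(p)\in]0,\frac1{12}]$ small and $\varrho(p)$ large. Constants written $C_p$ may depend on $p$.

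Let $\varrho\ge\varrho(p)$ and $B_\varrho=B(0,\varrho)$. In this subsection and the next, $\tau\le1$ is a stopping time and $v$ is an adapted process on $[0,\tau]\times B_\varrho$. Its paths are continuous in $L^2$ and square integrable in $H^1$, and it satisfies the following.

\medskip\noindent\textbf{Assumption (N).} The inequalities \eqref{HS} hold for some predictable $F,\bar f,\bar h$ and $\sG,\sG_\pm\ge0$. There is a size process $\cN$, with $\cN_\tau<\infty$, such that:
\begin{enumerate}
\item $\ns\sG t\le\cN_t^2$, $\ns{\sG_++\sG_-}t\le\cN_t$ and $\|v\|_{\infty,\infty;t}\le\varrho\,\cN_t$ for $0<t\le\tau$.
\item Let $k>0$, let $\varphi\in C^2$ satisfy $\varphi'(0)=0$ and $\varphi'\le0$ on $]-\infty,k]$, and let $\psi\ge0$ be Lipschitz and vanish outside $B_\varrho$. Then \eqref{ito} holds on $[0,\tau]$ with ``$\le$'' and without its last term, until $\cN$ passes $k$.
\end{enumerate}
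This assumption is preserved when $v$ and $\cN$ are divided by a constant, and when $\tau$ is decreased. We speak of the \emph{boundary case} if in addition $|\{v_t=0\}\cap B_1|\ge\vartheta|B_1|$ for all $t$. Put
\[\eta_l(x)=(e^{-l|x|}-e^{-l\varrho})^+,\qquad Y_t=\int|v_t|^p\eta_L^2,\qquad Y'=\inf_{c\in\R}\int|v_1-c|^p\eta_{2L}^2 .\]
In the boundary case, $Y'$ is defined with $c=0$ instead. Our goal is the following statement.

\begin{proposition}\label{prop:step}
Under \textup{(N)},
\begin{align}
E\Big[\one_{\{\tau>0\}}\sup_{t\le\tau}Y_t\Big]&\le C_p\,E\big[\one_{\{\tau>0\}}Y_0+\cN_\tau^p\big],\label{stepa}\\
E\big[\one_{\{\tau=1\}}Y'\big]&\le e^{-L^2}E\big[\one_{\{\tau>0\}}Y_0\big]+C_p\,E\cN^p_\tau.\label{stepb}
\end{align}
\end{proposition}

For $p_0$ large we have $L\ge1$ and $\|\eta_L\|\le1$. Also
\begin{equation}\label{eta}
\eta_{2L}\le2e^{-L|x|}\eta_L,\qquad|\nabla\eta_l|\le l\big(\eta_l+e^{-l\varrho}\one_{B_\varrho}\big).
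\end{equation}
Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(y)=p(p-1)(|y|^{p-2}-3^{2-p})^+$. It vanishes on $[-\frac13,\frac13]$, and $\Phi(y)\ge|y|^p-p^23^{2-p}y^2$. Hence, for $p_0$ large,
\begin{equation}\label{Phi}
\Phi\le|y|^p\le2\Phi+2^{-p},\qquad\Phi'^2\le2\Phi\Phi'',\qquad\Phi''+|\Phi'|\le2p^2(1+\Phi).
\end{equation}
For $|c|\le\frac14$ and $l\in\{L,2L\}$ set
\[X_t(c,l)=2^{-p}+\int\Phi(v_t-c)\eta_l^2,\qquad D_t(c,l)=\int\Phi''(v_t-c)|\nabla v_t|^2\eta_l^2 .\]
In the rest of this subsection we assume that $\cN_\tau\le\mu$. Then $V=\sG+\sG_++\sG_-$ satisfies $\ns V\tau\le2\mu$.

\begin{lemma}\label{lem:X}
There are $C_1>0$ and $b\in]1,2]$ such that, for $X=X(c,l)$, $D=D(c,l)$ and every stopping time $\sigma\le\tau$,
\[E\Big[X_\tau+\int_\sigma^\tau D_t\,dt\,\Big|\,\cF_\sigma\Big]\le e^{C_1L^2}X_\sigma,\qquad E\Big[\sup_{[\sigma,\tau]}X^b\,\Big|\,\cF_\sigma\Big]\le e^{C_1L^2}X_\sigma^b .\]
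\end{lemma}
\begin{proof}
The function $\varphi=\Phi(\cdot-c)$ is admissible in (N) with $k=\mu$. So Lemma \ref{lem:energy} applies with $\eta=\eta_l$. Since $|v|\le\varrho$, \eqref{eta} gives, for $\varrho(p)$ large,
\begin{equation}\label{gradphi}
\int\varphi(v)|\nabla\eta|^2\le8L^2X,\qquad\text{hence}\qquad\|\nabla\phi\|^2\le D+16L^2X .
\end{equation}
Apply Lemma \ref{lem:norm}(ii) with $r=1$, so that $\int_0^\tau\rho\le2$. By \eqref{Phi} and $X\ge2^{-p}$,
\[\int V(\varphi''+|\varphi'|)(v)\,\eta^2\le2p^2\int V(\phi^2+\eta^2)\le C_p\,\mu\,\big(D+(1+\rho_t)X\big).\]
For $\mu(p)$ small it follows that
\[dX+\tfrac\kappa8D\,dt\le C(L^2+\rho_t)X\,dt+d\sm,\qquad d\langle\sm\rangle\le CX\big(D+(L^2+\rho_t)X\big)dt,\]
with $C$ independent of $p$. Choose $b'\in]1,2]$ with $(b'-1)C\le\kappa/4$, and let $Z_t=\exp(-2C\int_\sigma^t(L^2+\rho))\ge e^{-6CL^2}$. By It\^o's formula, $ZX+\frac\kappa8\int_\sigma^\cdot ZD$ and $(ZX)^{b'}$ are non-negative local supermartingales on $[\sigma,\tau]$. The former gives the first estimate. The latter gives $P(\sup ZX>sX_\sigma\,|\,\cF_\sigma)\le s^{-b'}$, and hence the second estimate with $b=(1+b')/2$.
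\end{proof}

From now on $X=X(0,L)$ and $D=D(0,L)$. Let $\pi$ be the probability measure on $B_\varrho$ with density $\omega$ proportional to $e^{-W}$, where
\[W(x)=-\tfrac{\varrho^2}2\log\big(1-|x|^2/\varrho^2\big).\]
It is a compactly supported substitute for the Gaussian measure.

\begin{lemma}\label{lem:pi}
Let $\varrho^2\ge4(d+2)$. For bounded $\phi\in H^1(B_\varrho)$,
\begin{gather*}
\operatorname{Var}_\pi(\phi)\le\int|\nabla\phi|^2d\pi,\qquad\operatorname{Ent}_\pi(\phi^2)\le2\int|\nabla\phi|^2d\pi,\\
\int|\nabla W|^2\phi^2d\pi\le\int(2d\,\phi^2+8|\nabla\phi|^2)\,d\pi .
\end{gather*}
Moreover $\omega\le Ce^{4L^2}\eta_L^2$ on $B_\varrho$, and $\omega\ge C^{-1}e^{-|x|^2}$ on $B_{\varrho/2}$.
\end{lemma}

The next lemma is the core of the argument. It says that $v$ cannot stay close to both $1$ and $-1$, and its bounds are powers of $p$. Put $\delta=p^{-1/2}$.

\begin{lemma}\label{lem:level}
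Suppose that $Y_0\le1$. There are $a_0\in]0,\frac12]$ and an event of probability at most $p^{-a_0}$ outside which the following holds. If $\tau\ge\frac12$, then for at least one choice of the sign,
\[\pi\{\pm v_t\ge1-\delta\}\le p^{-a_0}\qquad\text{for all }t\in[\tfrac12,\tau].\]
In the boundary case this holds for both signs.
\end{lemma}
\begin{proof}
\emph{Step 1: a truncated logarithm.} Let $J=\log(1/\delta)$. Take $\chi\in C^1(\R;[0,1])$ which vanishes outside $[\frac14,1+2\delta]$, is non-decreasing on $[\frac14,\frac12]$, equals $1$ on $[\frac12,1+\delta]$, and satisfies $|\chi'|\le2/\delta$. Put
\[\ell(y)=\int_{-\infty}^y\frac{\chi(z)}{1+3\delta-z}\,dz .\]
This function is non-decreasing and vanishes on $]-\infty,\frac14]$. Moreover
\[\ell\le J,\qquad\ell(1-\delta)\ge J-\log8\ge\tfrac34J,\qquad\ell'^2\le p,\qquad|\ell''|\le3p,\]
and $\ell''\ge\ell'^2$ on $]-\infty,1+\delta]$.

Let $\eps>0$ be small, depending only on $d,\kappa,K,\vartheta$, and let $s=s(t)=J^{-1}+\eps t$. We may assume $J\ge4/\eps$, so that $s\le2\eps\le1$. For each sign define
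\[Z^\pm_t=\int e^{s\ell(\pm v_t)}d\pi\ge1,\qquad H_t^\pm=\frac1s\log Z_t^\pm\in[0,J].\]
The errors will be collected in
\[e_t=p^2\int\big(V+|\nabla v|^2\one_{\{|v|>1+\delta\}}\big)d\pi .\]
Testing \eqref{sharp} with $\sqrt\omega$ and using Lemma \ref{lem:pi}, we get $\int_0^\tau\int V\,d\pi\,dt\le C\mu$. Also $\Phi''(y)\ge e^{\sqrt p/2}$ for $|y|>1+\delta$. Since $X_0\le2$, Lemmas \ref{lem:X} and \ref{lem:pi} give
\begin{equation}\label{err}
E\int_0^\tau e_t\,dt\le Cp^2\big(\mu+e^{(C_1+4)L^2-\sqrt p/2}\big)\le p^{-1}.
\end{equation}

\emph{Step 2: a differential inequality.} We treat the sign $+$ and omit it from the notation. The other sign is treated in the same way. Let $\phi^2=e^{s\ell(v)}/Z\le\sqrt p$, write $\langle\cdot\rangle$ for the integral against $\phi^2\pi$, and put $\sD=\langle\ell'^2|\nabla v|^2\rangle$. Then $\int|\nabla\phi|^2d\pi=s^2\sD/4$.

All powers of $\ell(\pm\,\cdot)$ are admissible in (N). Expanding $e^{s\ell}$ in series, we may therefore use \eqref{ito} for this time-dependent function, with $\psi=\omega$. Since $d\log Z\le dZ/Z$, we obtain
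\begin{multline*}
dH\le\Big[\frac\eps{s^2}\big(s\langle\ell\rangle-\log Z\big)-\big\langle(\ell''+s\ell'^2)(F\cdot\nabla v-\tfrac12|\bar h|^2)\big\rangle\\
+\big\langle\ell'(F\cdot\nabla W+\bar f)\big\rangle\Big]dt+d\sm,
\end{multline*}
where $d\sm=\sum_j\langle\ell'\bar h_j\rangle dB^j$.

The quantity $s\langle\ell\rangle-\log Z$ is $\operatorname{Ent}_\pi(\phi^2)$. By Lemma \ref{lem:pi}, the first term in the bracket is thus at most $\eps\sD/2$. By \eqref{HS} and the properties of $\ell$, the second term is at most $-\frac\kappa2\sD+Ce_t$. By Young's inequality and Lemma \ref{lem:pi}, the third is at most
\[\tfrac\kappa8\sD+C\big(1+e_t+\langle|\nabla W|^2\rangle\big)\le\big(\tfrac\kappa8+Cs^2\big)\sD+C(1+e_t).\]
For $\eps$ small we conclude that
\begin{equation}\label{dH}
dH+\tfrac\kappa4\sD\,dt\le C(1+e_t)\,dt+d\sm .
\end{equation}
The quadratic variation of $\sm$ satisfies $d[\sm]\le(K\sD+e_t)\,dt$.

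\emph{Step 3: $H$ becomes small and stays small.} Let $\Sigma=\{+,-\}$. In the boundary case we run the argument twice instead, with $\Sigma=\{+\}$ and with $\Sigma=\{-\}$. In all cases there is a constant $\vartheta'>0$, equal to $\frac12$ or to $\vartheta/C$, such that
\begin{equation}\label{half}
\text{at each time, }\pi\{\pm v_t\le0\}\ge\vartheta'\text{ for some sign in }\Sigma .
\end{equation}
Let $\sigma=\tau\wedge\inf\{t:\min_\Sigma H^\pm_t\le J/4\}$. By the exponential martingale inequality, the probability that $\sm-\frac\kappa{8K}[\sm]$ rises by $J/8$ after a given stopping time is at most $e^{-\kappa J/(32K)}$. We combine this with \eqref{err} and \eqref{dH}. Outside an event of probability at most $p^{-1}+4p^{-\kappa/(64K)}$,
\begin{equation}\label{Hint}
H_t^\pm-H^\pm_{\sigma'}+\frac\kappa8\int_{\sigma'}^t\sD^\pm\le\frac J8+C\le\frac J4
\end{equation}
for both signs, for $\sigma'\in\{0,\sigma\}$ and for all $t\in[\sigma',\tau]$. We work outside this event.

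Suppose that $\sigma\ge\frac12$. For $t<\frac12$ take the sign given by \eqref{half}. Then $Z=e^{sH}\ge e^{1/4}$, so $\phi-Z^{-1/2}$ has $L^2(\pi)$-norm at least $1-e^{-1/8}$. This function vanishes on a set of measure at least $\vartheta'$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:pi},
\[\vartheta'(1-e^{-1/8})^2\le\operatorname{Var}_\pi(\phi)\le s^2\sD/4 .\]
Hence $\sD^++\sD^-\ge\vartheta'/(20s^2)$ for a.e.\ $t<\frac12$. Now $\int_0^{1/2}s^{-2}dt\ge J/(2\eps)$, so \eqref{Hint} with $\sigma'=0$ gives $\kappa\vartheta'J/(320\eps)\le5J/2$. This is false once $\eps<\kappa\vartheta'/800$.

Therefore $\sigma<\frac12$. If $\tau\ge\frac12$, then $H^\pm_\sigma\le J/4$ for some sign in $\Sigma$. By \eqref{Hint} with $\sigma'=\sigma$, we have $H^\pm\le J/2$ on $[\sigma,\tau]$ for this sign. For $t\in[\frac12,\tau]$, Markov's inequality now gives
\[\pi\{\pm v_t\ge1-\delta\}\le e^{-3sJ/4}Z_t^\pm\le e^{-sJ/4}\le p^{-\eps/16}.\]
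The lemma follows with $a_0$ small enough.
\end{proof}

\begin{lemma}\label{lem:contr}
One can choose $c_1$ so that $Y_0\le1$ implies $E[\one_{\{\tau=1\}}Y']\le e^{-2L^2}$.
\end{lemma}
\begin{proof}
Let $A=4C_1+6$, $\Theta=AL^2$ and $c=\Theta/p$. Let $U_t$ be the least of $X_t(0,2L)$, $X_t(c,2L)$ and $X_t(-c,2L)$. In the boundary case let $U_t=X_t(0,2L)$. Every factor $e^{CL^2}$ below equals $p^{Cc_1}$. For $c_1$ small it is therefore beaten by any fixed negative power of $p$.

Let $\Omega'$ be the union of the exceptional event of Lemma \ref{lem:level} and of $\{\sup_{[0,\tau]}X>p\}$. By Lemma \ref{lem:X}, $P(\Omega')\le2p^{-a_0}$. Since $U\le4X$, H\"older's inequality gives
\begin{equation}\label{bad}
E\Big[\one_{\Omega'}\sup_{[0,\tau]}U\Big]\le Ce^{C_1L^2}p^{-a_0(1-1/b)}\le e^{-\Theta/2}.
\end{equation}

Now work outside $\Omega'$, and let $t\in[\frac12,\tau]$. Suppose that Lemma \ref{lem:level} holds with the sign $-$; for the other sign, use $-c$ in what follows. We have $|y-c|^p\le e^\Theta(1+|y|^p)$ for all $y$. For $-1+\delta\le y\le2$ we have $|y-c|\le(1-c/2)(1\vee|y|)$, and so
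\[|y-c|^p\le e^{-\Theta/2}(1+|y|^p).\]
Let $\Delta_t=\{x\in B_{AL}:v_t(x)\notin[-1+\delta,2]\}$. In the boundary case, replace $c$ by $0$ and the interval by $[-1+\delta,1-\delta]$; the two bounds on $|y-c|^p$ remain true.

By Lemma \ref{lem:pi}, $\pi\{|v_t|>2\}\le C2^{-p}e^{4L^2}X_t\le p^{-a_0}$. Hence
\[|\Delta_t|\le Ce^{A^2L^2}\pi(\Delta_t)\le p^{-a_0/2}.\]
Outside $B_{AL}$ we have $\eta_{2L}^2\le4e^{-2\Theta}\eta_L^2$ by \eqref{eta}. With $\phi=\eta_L\sqrt{\Phi(v_t)}$ it follows that
\[U_t\le Ce^{-\Theta/2}(1+X_t)+Ce^\Theta\int_{\Delta_t}(1+\phi^2).\]
By the Sobolev embedding and \eqref{gradphi}, $\int_{\Delta_t}\phi^2\le C|\Delta_t|^{2/(d+2)}(D_t+L^2X_t)$. For $c_1$ small we obtain
\[U_t\le Ce^{-\Theta/2}(1+X_t+D_t).\]
Together with \eqref{bad} and Lemma \ref{lem:X}, this gives
\[\int_{1/2}^1E\big[\one_{\{t\le\tau\}}U_t\big]dt\le Ce^{C_1L^2-\Theta/2}.\]
Finally, apply Lemma \ref{lem:X} with $\sigma=t\wedge\tau$ to each of the processes that define $U$. This gives $E[\one_{\{\tau=1\}}U_1]\le e^{C_1L^2}E[\one_{\{t\le\tau\}}U_t]$. Since $Y'\le2U_1$ by \eqref{Phi}, we get
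\[E[\one_{\{\tau=1\}}Y']\le Ce^{2C_1L^2-\Theta/2}=Ce^{-3L^2}\le e^{-2L^2}.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:step} in the general case}
We may condition on the $\cF_0$-events $\{\tau>0,\ (j-1)\eps\le Y_0<j\eps\}$, divide $v$ and $\cN$ by $(j\eps)^{1/p}$, and at the end sum over $j$ and let $\eps\to0$. It is thus enough to assume $\tau>0$ and $Y_0\le1$, and to prove the two estimates with $Y_0$ replaced by $1$.

For $k\ge0$ let $\tau_k$ be the minimum of $\tau$ and the time at which $\cN$ passes $2^k\mu$. Put $Y^{(0)}=\sup_{[0,\tau_0]}Y$, and for $k\ge1$
\[Y^{(k)}=\one_{\{\tau_{k-1}<\tau\}}\,2^{-kp}\sup_{[\tau_{k-1},\tau_k]}Y,\qquad\beta_k=2^{kp}P(\tau_{k-1}<\tau).\]
Since $\tau_{k-1}<\tau$ implies $\cN_\tau>2^{k-1}\mu$, we have $\sum_k\beta_k\le C_pE\cN_\tau^p$.

Apply Lemma \ref{lem:X} to $2^{-k}v$ on $[\tau_{k-1},\tau_k]$. The corresponding process $X$ dominates $\frac12 2^{-kp}Y$. On $\{\tau_{k-1}<\tau\}$ it starts below $2^{-p}Y^{(k-1)}+1$. So, with $K_1=16e^{C_1L^2}$, the numbers $z_k=2^{kp}E(Y^{(k)})^b$ satisfy
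\[z_0\le K_1,\qquad z_k\le K_12^{-p(b-1)}z_{k-1}+K_1\beta_k .\]
As $K_1$ is polynomial in $p$, we get for $p_0$ large
\[\sum_{k\ge1}z_k\le2K_1^22^{-p(b-1)}+2K_1\sum_k\beta_k\le e^{-2L^2}+C_pE\cN_\tau^p .\]
Since $Y^{(k)}\le(Y^{(k)})^b+\one_{\{\tau_{k-1}<\tau\}}$, it follows that
\[E\Big[\one_{\{\tau_0<\tau\}}\sup_{[\tau_0,\tau]}Y\Big]\le\sum_{k\ge1}(z_k+\beta_k)\le e^{-2L^2}+C_pE\cN^p_\tau .\]
With the bound on $z_0$, this proves \eqref{stepa}. For \eqref{stepb}, use Lemma \ref{lem:contr} on $\{\tau_0=1\}$ and $Y'\le4Y_1$ on $\{\tau_0<\tau=1\}$, and note that $5e^{-2L^2}\le e^{-L^2}$.\qed

\subsection{Proof of Theorem \ref{thm:holder}}
We return to $v=u-M$. In case (i) let $\cD_t=\|v\|_{\infty,\infty;t}+\cC_t$. In case (ii) add $[\bar\xi]_{\varsigma;\cO}$ to it, and let $Q=[0,T]\times\cO$. Under (HB), the uniform norms of $\bar\xi$ and $\bar S^+$ are controlled by the H\"older seminorms of $\bar\xi$ and $\bar S$. So Theorem \ref{thm:max}, applied to $\pm v$, bounds $E\cD_T^p$ by the right-hand side of (ii).

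In both cases it remains to bound $E[v]^p_{\gamma_p;Q}$ by $E\cD^p_T$, and we may assume $\cD_T<\infty$ a.s. Let $\tau\le T$ be a stopping time, and let first $p\ge p_0$. Put $\zeta=L^2$ and $\theta_0=\theta\wedge(\varsigma/2)$. We enlarge $p_0$ so that
\[2^de^{-\zeta}\le2^{-\zeta},\qquad\theta_0p\ge2\zeta,\qquad\zeta/500>2d+2 .\]
All radii below are smaller than a deterministic threshold which depends on $p$ and $Q$.

\emph{Step 1: rescaling.} If $\bar B(x,\sqrt r)\subset\cO$, define
\[\cY(s,x,r)=\min_{c\in\R}\ r^{-d}\int|v_s(y)-c|^p\Big[\big(e^{-L|y-x|/r}-e^{-L/\sqrt r}\big)^+\Big]^2dy,\]
and let $c$ be the minimizer, which is $\cF_s$-measurable. In case (ii) we also allow $x\in\partial\cO$, and then take $c=0$. Put
\[\varrho=r^{-1/2},\qquad\hat v_t(y)=v_{s+r^2t}(x+ry)-c,\qquad\hat\tau=1\wedge\frac{(\tau-s)^+}{r^2}.\]
We claim that $\hat v$ satisfies (N) up to $\hat\tau$, with $\cN_t=Cr^{\theta_0}\cD_{s+r^2t}$.

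Under this rescaling, $F$ and $\bar h$ are multiplied by $r$, while $\bar f,\sG,\sG_\pm$ are multiplied by $r^2$. So \eqref{HS} is preserved. The first part of (N) follows from Lemma \ref{lem:norm}(iii) and $|c|\le\|v_s\|_\infty$.

For the second part, note that in the interior $c$ is at least the essential infimum of $v_s$ on $B(x,\sqrt r)$, and hence at least the infimum of $\bar S_s$ there. At a boundary point, $c=0\ge\bar S_s(x)$. In both cases
\[\bar S-c\le(3\sqrt r)^\varsigma\,\cD_{s+r^2t}\le\cN_t\qquad\text{on }[s,s+r^2t[\times\big(B(x,\sqrt r)\cap\cO\big).\]
By \eqref{carry}, the measure term in \eqref{ito} is then non-positive for the functions $\varphi$ of (N). Their growth at infinity is irrelevant, because $\hat v$ is bounded until $\cN$ passes $k$. This proves the claim in the interior.

If $x\in\partial\cO$, we use the weights $\psi\chi_j$, where $\chi_j$ is given by Lemma \ref{lem:cut} with $y=v$. We discard the measure term and let $j\to\infty$. The term containing $\nabla\chi_j$ tends to $0$, because $|\varphi'(v)|\le C|v|$ and $F\in L^2([0,T]\times\cO)$ by \eqref{HS}. The other terms converge by dominated convergence. So (N) holds, and by (HB) we are in the boundary case.

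In the new variables, the weight of $\cY(\cdot,x,r/2)$ is at most $\eta_{2L}^2$. Hence \eqref{stepb} gives
\begin{equation}\label{iter}
E\big[\one_{\{\tau>s+r^2\}}\cY(s+r^2,x,r/2)\big]\le2^{-\zeta}E\big[\one_{\{\tau>s\}}\cY(s,x,r)\big]+C_pr^{2\zeta}E\cD_\tau^p .
\end{equation}

\emph{Step 2: iteration.} For $t<T$ let $Q(t,x,r)=([t,t+r^2]\cap[0,T])\times B(x,r)$, and put
\[\osc Q(t,x,r)=\one_{\{\tau=T\}}\inf_{c}\ \sup_{t'\in[t,t+r^2]\cap[0,T]}\int_{B(x,r)}|v_{t'}-c|^p .\]
This quantity increases with the cylinder. Call $Q(t,x,r)$ \emph{good} if $t\ge2r$ and $\bar B(x,r^{1/4})\subset\cO$. In case (ii) we also accept $t=0$ in place of the first condition, and $x\in\partial\cO$ in place of the second. For good cylinders we claim that
\begin{equation}\label{decay}
E\big[\one_{\{\tau>t\}}\cY(t,x,r)\big]\le C_p\,r^{\zeta/2}E\cD_\tau^p .
\end{equation}
For $t=0$ this follows from the H\"older continuity of $\bar\xi$. For $t\ge2r$, let $r_n=2^nr$ and choose $m$ with $\sqrt r/2<r_m\le\sqrt r$. The times $s_n=t-\sum_{i=1}^nr_i^2$, $n\le m$, are positive. Apply \eqref{iter} at $(s_n,r_n)$ for $n=1,\dots,m$, and bound $\cY(s_m,x,r_m)$ by $\cD_\tau^p$ on $\{\tau>s_m\}$. The left-hand side of \eqref{decay} is then at most
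\[C_p\Big((r/r_m)^\zeta+\sum_{n=1}^m(r/r_n)^\zeta r_n^{2\zeta}\Big)E\cD_\tau^p,\]
which proves the claim. By \eqref{stepa}, $E\osc Q(t,x,r)\le C_pr^{\zeta/2}E\cD_\tau^p$ for good cylinders.

In case (i), every small cylinder which meets $Q$ is good. In case (ii), let $Q(t,x,r)$ meet $Q$, and consider the three radii $r'=r^{1/5},r^{1/25},r^{1/125}$. The three intervals $]r'/2,r'^{1/4}]$ are disjoint, and so are the three intervals $]r'^2/2,2r'[$. For one of these radii we therefore have
\[\operatorname{dist}(x,\partial\cO)\notin\,]r'/2,r'^{1/4}]\qquad\text{and}\qquad t\notin\,]r'^2/2,2r'[ .\]
Then $Q(t,x,r)$ lies in a good cylinder of radius $r'$. That cylinder is centred at $x$ or at a nearest boundary point, and it starts at $t$ or at $0$. In both cases, every small cylinder which meets $Q$ thus satisfies
\begin{equation}\label{osc}
E\osc Q(t,x,r)\le C_p\,r^{\zeta/250}E\cD^p_\tau .
\end{equation}

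\emph{Step 3: chaining.} This is Campanato's argument \cite{Camp}. For each large $n$, choose a family $\mathcal G_n$ of at most $C2^{n(d+2)}$ cylinders of radius $2^{-n}$ meeting $Q$, such that every $Q(t,x,2^{-n-1})$ with $(t,x)\in Q$, $t<T$, lies in one of them. Let
\[\gamma=\frac\zeta{500\,p}=\frac{c_1\log p}{500\,p},\qquad\Xi^p=\sum_n2^{n(d+\gamma p)}\sum_{Q'\in\mathcal G_n}\osc Q' .\]
By \eqref{osc} and the choice of $p_0$, we have $E\Xi^p\le C_pE\cD_\tau^p$.

Let $v^r(t,x)$ be the mean of $v_t$ over $B(x,r)$. On $\{\tau=T\}$, for small $r$ and for points of $Q$ at parabolic distance at most $r$,
\[|v^r(t,x)-v^{r/2}(t,x)|+|v^r(t,x)-v^r(t',x')|\le C\,\Xi\,r^\gamma .\]
So $v^{2^{-n}}$ converges uniformly on $Q$ to a version of $v$, and $[v]_{\gamma;Q}\le C_p(\Xi+\cD_T)$. We have proved that
\begin{equation}\label{final}
E\big[\one_{\{\tau=T\}}[v]^p_{\gamma;Q}\big]\le C_p\,E\cD_\tau^p,\qquad p\ge p_0 .
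\end{equation}

\emph{Step 4: conclusion.} For $p\ge p_0$, take $\tau=T$. For $p<p_0$, use \eqref{final} with the exponent $p_0$, the corresponding $\gamma$, and the time at which $\cD$ passes $l$. This gives
\[P([v]_{\gamma;Q}>l)\le P(\cD_T>l)+C\,l^{-p_0}E(\cD_T\wedge l)^{p_0},\]
which we integrate against $p\,l^{p-1}dl$. For $c$ small, $\gamma_p$ does not exceed the exponent so obtained, for any $p>0$. This proves the two estimates.

The last inequality also holds with any $p\ge p_0$ in place of $p_0$. Letting $l\to\infty$ shows that $[v]_{\gamma_p;Q}<\infty$ a.s.\ whenever $\cD_T<\infty$ a.s. Suppose now only that $\cC_T<\infty$ a.s. By Theorem \ref{thm:max}(ii), $v$ is a.s.\ bounded on an interior cylinder larger than $Q$. The argument above, run in that cylinder, gives the second assertion of (i).\qed

\section{Optimality}
The exponent has to depend on $p$ as it does in Theorem \ref{thm:holder}. In particular, no fixed H\"older norm has moments of all orders in general.

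\begin{proposition}\label{prop:sharp}
Let $0<\beta<\sqrt2$, and let $u$ be the solution on $]-1,1[$, with null Dirichlet condition, of
\[du=u_{xx}\,dt+\beta\operatorname{sgn}(x)\,u_x\,dB,\qquad u_0(x)=x(1-x^2).\]
Let $Q=[T/2,T]\times]-\frac12,\frac12[$. For every integer $n\ge1$,
\[E[u]^n_{\gamma;Q}=\infty\qquad\text{whenever}\qquad\gamma>\frac{1+128\beta^{-2}\log(4n+4)}n .\]
\end{proposition}
\begin{proof}
By uniqueness $u$ is odd. On $]0,1[$ it therefore solves $du=u_{xx}dt+\beta u_xdB$ with null Dirichlet condition. By Theorem \ref{thm:max}, its uniform norm has all moments. So $U(t,x)=E\prod_{i=1}^nu_t(x_i)$ belongs to $L^2([0,T];H_0^1(]0,1[^n))$. It\^o's formula, applied with tensor product test functions, shows that
\[\partial_tU=\Delta U+\beta^2\sum_{i<j}\partial_i\partial_jU .\]
Let $Z^i=x_i+\beta B+\sqrt{2-\beta^2}\,W^i$, where $B,W^1,\dots,W^n$ are independent Brownian motions. By uniqueness for this equation with constant coefficients,
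\[U(t,x)=E\Big[\prod_iu_0(Z_t^i);\ Z\text{ stays in }]0,1[^n\text{ up to time }t\Big].\]

Let $A^2=32\log(4n+4)$. Fix $t_*\in]0,T/2]$ with $6A\sqrt{2t_*}\le\frac12$, and let $s=4^{-m}t_*$ for an integer $m\ge1$. Let $\mathsf K$ be the symmetric set of paths $w$ such that $|w_t|\le A\sqrt{t+s}$ for all $t\le t_*$.

Consider the intervals $I_0=[0,s]$ and $I_k=[4^{k-1}s,4^ks]$ for $1\le k\le m$. A Brownian path belongs to $\mathsf K$ if, on each $I_k$, it stays within $A2^{k-2}\sqrt s$ of its value at the left endpoint. These events are independent, and each has probability at least $1-2e^{-A^2/32}=1-\frac1{2n+2}$. Hence $P(B\in\mathsf K)^{n+1}\ge2^{-m-1}$.

Let $\mathsf h(t)=4A\beta^{-1}(\sqrt{t+s}-\sqrt s)$. The Cameron--Martin formula and the symmetry of $\mathsf K$ give
\[P(B-\mathsf h\in\mathsf K)\ge e^{-\frac12\int_0^{t_*}\mathsf h'^2}P(B\in\mathsf K)=(1+4^m)^{-2A^2/\beta^2}P(B\in\mathsf K).\]
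Let $x\in[3A\sqrt s,4A\sqrt s]^n$, and suppose that $B-\mathsf h$ and all the $W^i$ belong to $\mathsf K$. Since $\beta+\sqrt{2-\beta^2}\le2$,
\[A\sqrt{t+s}\le Z_t^i\le6A\sqrt{t+s}\le\tfrac12\qquad\text{for }t\le t_* .\]
The function $U(T-t_*,\cdot)$ has a positive lower bound on $[A\sqrt{t_*},\frac12]^n$. By the Markov property, $U(T,x)\ge c'\,2^{-m(1+4A^2/\beta^2)}$, with $c'>0$ independent of $m$. On the other hand $u_T(0)=0$, so $U(T,x)\le C\,2^{-m\gamma n}E[u]^n_{\gamma;Q}$. It remains to let $m\to\infty$.
\end{proof}

\begin{remark}
The strict inequalities $2\alpha+\beta^2<2\lambda$ and $\theta>0$ are needed even for boundedness. Let $d\ge4$, $0\in\cO$, $a=I$, $h=0$, $S=-1$ and $M=0$. Let $\psi\ge0$ have compact support in $\cO$, be smooth away from $0$, and equal $\log\log(1/|x|)$ near $0$. Then $u=t\psi$ is unbounded.

It solves \eqref{SPDEO} with $g=-\nabla u$ and $f=\psi\in\bigcap_{q<\infty}L^q$, in which case $2\alpha+\beta^2=2\lambda$. It also solves \eqref{SPDEO} with $g=0$ and $f=\psi-t\Delta\psi$, and $\|f\|_{d/2,\infty;T}<\infty$. Thus the value $\theta=0$, which the statements of \cite{DMZ2} formally allow, has to be excluded there as well.
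\end{remark}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:norm}]
(i) Put $s=\frac d{2p}\le1-\theta$ and $\theta'=1-s-\frac1q\ge\theta$, and let $p'$ be conjugate to $p$. The Gagliardo--Nirenberg inequality reads $\|\phi\|_{2p'}\le C(d,\theta)\|\nabla\phi\|^s\|\phi\|^{1-s}$. With H\"older's inequality it gives
\[\int_0^t\!\!\int|V|\phi^2\le C\|V\|_{p,q;t}\,r^{2\theta'}\,\cE_t(\phi)^{1-\theta'}\big(r^{-2}\|\phi\|^2_{2,2;t}\big)^{\theta'}.\]
Young's inequality concludes.

(ii) Let $(\phi_j)$ be $H^1$-dense in $\{\phi\in H^1:\|\phi\|=1\}$, and put
\[\rho_t=\sup_j\Big(A^{-1}r^{-2\theta}\int|V_t|\phi_j^2-\|\nabla\phi_j\|^2\Big)^+ .\]
The stated inequality follows by Fatou's lemma. To bound $\int\rho$, restrict the supremum to $j\le n$. Insert in \eqref{sharp} the function equal at time $t$ to a maximizing $\phi_j$, or to $0$ if the maximum is not positive. This bounds the integral of the restricted supremum by $1+\tau/r^2$. Then let $n\to\infty$.

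(iii) Change variables in \eqref{sharp}, extending the test function by $0$ on $[0,s[$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ito}]
If $\nu=0$, the formula is classical and follows by mollification in $x$, as in \cite{DG2}. In general we use the following result, which is Theorem 5 of \cite{DMZ1} together with the existence theorem there. Consider an obstacle problem with null Dirichlet condition, whose data are square integrable and do not depend on the unknown. Suppose that the obstacle is quasi-continuous and dominated by the solution of a linear equation of the same kind. Then the solution is $L^2$-continuous. It satisfies \eqref{ito} with $\psi=1$, for every $\Psi\in C^2$ in the role of $\varphi$ such that $\Psi',\Psi''$ are bounded and $\Psi'(0)=0$.

Suppose first that $M$ is an It\^o field. Let $\psi\in C_c^\infty(\cO)$, and let $\chi\in C_c^\infty(\cO)$ be non-negative and equal to $1$ near the support of $\psi$. The field $\chi M$ has a quasi-continuous version \cite[Theorem 3]{DMZ1}. As in \cite[Section 4.1]{DMZ2}, the pair $(\chi v+\eps\psi,\chi\nu)$ solves a problem of the above kind. Its obstacle is $\chi\bar S+\eps\psi\le\chi(S'-M)+\eps\psi$. Its flux, drift and noise do not depend on $\eps$, and they equal $F,\bar f,\bar h$ near the support of $\psi$.

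Write the formula for $\int\Psi(\chi v+\eps\psi)$, where $\Psi'(y)$ is $\sin zy$ or $\cos zy-1$, and differentiate at $\eps=0$. This is legitimate because all derivatives of $\Psi$ are bounded. We obtain \eqref{ito} for $\varphi=\Psi'$, and hence for $\varphi(y)=e^{izy}$, $z\in\R$.

If $M$ is a real It\^o process, apply this to $u$ and multiply by $e^{-izM_t}$. The product rule gives \eqref{ito} for $\varphi(y)=e^{izy}$ again.

A general $\varphi$ is the limit in $C^2_{loc}$ of trigonometric polynomials whose first two derivatives are uniformly bounded. A general $\psi$ is the limit of its mollifications, boundedly and in $H^1$; in the $\nu$-term one takes its quasi-continuous version. The formula passes to both limits. An $\cF_s$-measurable shift is approximated by simple ones. Finally, the choice $\varphi(y)=y$ and the continuity of $v$ show that $\nu$ charges no time slice.
\end{proof}

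\begin{proof}[Proof of Lemma \ref{lem:cut}]
Take $e\in H_0^1(\cO)$ continuous and positive in $\cO$, and put $Y=e+(E\int_0^Ty_t^2\,dt)^{1/2}$. The second summand is the pointwise norm of a Hilbert-valued $H_0^1$ function, so $Y\in H^1_0(\cO)$. Choose non-negative $Y_j\in C_c^\infty(\cO)$ converging to $Y$ in $H^1$ and a.e., and set $\chi_j=1\wedge(2Y_j/Y)$. Then $\chi_j\to1$ a.e., and
\[Y|\nabla\chi_j|\le\big(2|\nabla Y_j|+|\nabla Y|\big)\one_{\{2Y_j<Y\}}\longrightarrow0\quad\text{in }L^2(\cO).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pi}]
Let $q(x)=1-|x|^2/\varrho^2$, so that $\nabla W=x/q$ and $D^2W\ge I$. The first two inequalities are the Poincar\'e and logarithmic Sobolev inequalities. They hold with these constants for every probability density proportional to $e^{-W}$ on a convex open set with $D^2W\ge I$, see \cite{BE,BL}.

Next, $\Delta W\le d+(d+2)\varrho^{-2}|\nabla W|^2\le d+\frac14|\nabla W|^2$. Integration by parts gives
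\[\int|\nabla W|^2\phi^2d\pi=\int(\phi^2\Delta W+2\phi\nabla\phi\cdot\nabla W)\,d\pi\le\int\big(d\,\phi^2+\tfrac12|\nabla W|^2\phi^2+4|\nabla\phi|^2\big)d\pi,\]
which is the third inequality.

Finally, $W\ge|x|^2/2$ on $B_\varrho$ and $W\le|x|^2$ on $B_{\varrho/2}$. So the normalizing constant lies between two positive dimensional constants, and the lower bound on $\omega$ follows. The upper bound follows from
\[e^{-W}\le q^2e^{-|x|^2/4}\le q^2e^{4L^2-2L|x|}\qquad\text{and}\qquad\eta_L\ge\tfrac14\,q\,e^{-L|x|}.\qedhere\]
\end{proof}

\end{document}
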